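# A short proof of the Migliore–Nagel theorem on Gorenstein schemes with maximal Betti numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Migliore and Nagel proved that every SI-sequence is the $h$-vector of a reduced arithmetically Gorenstein scheme, of any prescribed dimension, that has the weak Lefschetz property and the largest graded Betti numbers this property allows. We give a short proof, based on one triangular interpolation matrix and one link inside a cyclic polytope. We also prove their theorem on simplicial polytopes, without assuming the Billera–Lee theorem.

## 1. Introduction

### The theorem

Let $K$ be a field. All algebras are standard graded, and $\beta_{ij}$ denotes graded Betti numbers over the ambient polynomial ring. An *Artinian reduction* of a Cohen–Macaulay algebra is its quotient by a linear system of parameters. An Artinian algebra $E$ has the *weak Lefschetz property* (WLP) if, for some linear form $\ell$, every map $\ell:E_j\to E_{j+1}$ is injective or surjective.

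Fix an *SI-sequence* $h=(h_0,\dots,h_s)$ with $s\ge1$, and put $t=\lfloor s/2\rfloor$. This means that $h_0=1$, that $h_i=h_{s-i}$, and that
$$g=(1,\ h_1-h_0,\ \dots,\ h_t-h_{t-1},\ 0,\ 0,\dots)$$
is the Hilbert function of an algebra. Fix $c\ge h_1$ and put
$$m=c-1,\qquad N=s+c,\qquad [N]=\{1,\dots,N\}.$$

By Macaulay's theorem there is a lex-segment ideal $L\subset S=K[z_1,\dots,z_m]$, with $z_1>\dots>z_m$, such that $S/L$ has Hilbert function $g$. Put
$$b_{ij}=\beta_{ij}(S/L),\qquad \beta^{\max}_{ij}=b_{ij}+b_{c-i,\,N-j}.$$
Since $S/L$ vanishes above degree $t$, we have $b_{ij}=0$ unless $0\le i\le m$ and $j-i\le t$.

**Theorem** (Migliore–Nagel [MN, Theorems 1.1–1.3, 8.13, 9.5]).

**(a)** *If a Gorenstein algebra of codimension $c$ with $h$-vector $h$ has an Artinian reduction with the WLP, then its graded Betti numbers are at most $\beta^{\max}_{ij}$.*

**(b)** *Let $|K|>s+c$ and $n\ge c$. There is a reduced arithmetically Gorenstein union $X\subset\mathbb P^n_K$ of linear spaces of codimension $c$, with $h$-vector $h$ and graded Betti numbers $\beta^{\max}_{ij}$. It has Artinian reductions, and all of them have the WLP. It has the subspace property, and it is nondegenerate if $c=h_1$.*

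**(c)** *Let $c=h_1$. There is a simplicial $s$-polytope with $h$-vector $h$ whose face ring has graded Betti numbers $\beta^{\max}_{ij}$. If $\operatorname{char}K=0$, the graded Betti numbers of every simplicial polytope with $h$-vector $h$ are at most $\beta^{\max}_{ij}$.*

The *subspace property* [MN, §7] asks for a linear form $\ell$ such that $I_X+(\ell)$ is a Cohen–Macaulay ideal of codimension $c$ and $(I_X:\ell)/I_X$ vanishes in degrees below $s/2$. In [MN] the bound is displayed in three cases, by omitting the summands of $\beta^{\max}_{ij}$ that vanish.

### Previous results and proofs

Billera and Lee [BL] and Stanley [St] proved that the SI-sequences are the $h$-vectors of simplicial polytopes. Harima [Ha] proved that they are the Hilbert functions of Artinian Gorenstein algebras with the WLP. Geramita, Harima and Shin [GHS] obtained Artinian examples with maximal Betti numbers for many SI-sequences.

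The difficult part of the theorem is the construction. I know of three approaches to it.

* Migliore and Nagel build a Cohen–Macaulay configuration by iterated basic double links, following a recursive decomposition of $L$. They build a Gorenstein configuration containing it by a second induction, and then link.
* Richert [Ri] gave a shorter proof that the bound is sharp for Artinian algebras. He uses squarefree monomial ideals, which he defines and analyses by double induction.
* Murai [Mu] proved the WLP and computed the Betti numbers for a class of Kalai's squeezed spheres [Ka] that includes the Billera–Lee spheres. He uses Kalai's shellable balls, linear quotients, the Eliahou–Kervaire formula and generic initial ideals. Fløystad, Gabrielsen and Mafi [FGM] later derived squeezed balls from polarizations.

### What is new

The contribution of this paper is the proof. The underlying complex is the Billera–Lee ball, as in [MN], but its properties are obtained directly.

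1. One explicit free module specializes both to $S/L$ and to the face ring of the ball. Its freeness follows from the triangularity of Newton interpolation. This gives the Cohen–Macaulay property, the $h$-vector and all Betti numbers at once (§2).
2. No auxiliary Gorenstein configuration has to be constructed. We link once, in a cyclic polytope, and substitute linear forms only at the end. The WLP then follows by comparing degrees (§§3–4).
3. The polytope is dual to a section of the dual cyclic polytope by an explicit hyperplane. The only estimate needed is that $1/\tau\to0$ as $\tau\to\infty$ (§6).

Sections 2–4 contain the whole proof of (b) and replace §§3–7 of [MN]. They use no induction on the codimension or the Hilbert function, no shelling, no formula for the Betti numbers of $L$, and no generic initial ideals.

Several ideas are borrowed. Replacing monomials by products of linear forms goes back to Macaulay and Hartshorne [Hs]. Adding linked ideals is due to Peskine and Szpiro [PS], and the degree argument for the Betti numbers of the sum appears in [GHS, MN]. The proof of (a) is that of [MN], condensed by using the Koszul complex. The use of rapidly growing parameters on the moment curve comes from [BL].

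### Standard facts

The construction uses three textbook facts. See [BH, §§1.1, 2.1] for (F1), [BH, §§3.3, 3.6 and Ch. 4] for (F2), and [Ga], [BH, Ch. 5] for (F3).

**(F1)** Let $D$ be a Cohen–Macaulay quotient of a polynomial ring $T$. Let $\theta=\theta_1,\dots,\theta_r$ be linear forms with $\dim D/\theta D=\dim D-r$. Then $\theta$ is a regular sequence on $D$. The ring $D/\theta D$ is Cohen–Macaulay and has the same $h$-vector as $D$. Its Betti numbers over $T/(\theta)$ equal those of $D$ over $T$.

**(F2)** Let $D$ be a Cohen–Macaulay quotient, of codimension $k$, of a polynomial ring in $e$ variables. The Betti numbers and Hilbert series of its canonical module are
$$\beta_{ij}(\omega_D)=\beta_{k-i,\,e-j}(D),\qquad H_{\omega_D}(\lambda)=(-1)^{\dim D}H_D(1/\lambda).$$
If $D$ is a quotient of a Cohen–Macaulay algebra $C$ of the same dimension, then $\omega_D\cong\operatorname{Hom}_C(D,\omega_C)$.

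**(F3)** The face ring $C$ of the boundary of a simplicial polytope is Gorenstein, with $\omega_C\cong C$ as graded modules. Call $\{q_1<\dots<q_m\}\subset[N]$ *alternating* if every difference $q_{i+1}-q_i$ is odd. For $m\ge1$, the facets of the cyclic polytope of dimension $N-m=s+1$ on $[N]$ are the complements of the alternating $m$-sets. This is Gale's evenness condition.

## 2. Newton interpolation

Assume $m\ge1$. The case $m=0$ is treated at the end of §3. Let $R=K[x_1,\dots,x_N]$, and for $Q\subset[N]$ write $(x_Q)=(x_q:q\in Q)$. Let $U$ be the finite set of monomials of $S$ that are not in $L$.

For a monomial $u=z_1^{a_1}\cdots z_m^{a_m}$ put $p_0(u)=0$ and
$$p_i(u)=i+2(a_1+\dots+a_i),\qquad P(u)=\{p_1(u),\dots,p_m(u)\}.$$
This identifies the monomials of $S$ with the sequences $0<p_1<\dots<p_m$ satisfying $p_i\equiv i\pmod 2$. For $v\in U$ we have $p_m(v)\le m+2t<N$, so $P(v)\subset[N-1]$.

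Define the $i$-th *gap* of $u$ by
$$G_i(u)=\{q:\ p_{i-1}(u)<q<p_i(u),\ \ q\equiv i \pmod 2\}.$$
It has $a_i$ elements. Let $G(u)$ be the union of the gaps, which are pairwise disjoint.

**Lemma 1.** *Let $u$ and $v$ be monomials.*

1. *If $p_i(v)<p_i(u)$ for some $i$, then $p_i(v)\in G_i(u)$ for the least such $i$.*
2. *If $u\in L$ and $v\in U$, then $p_i(v)<p_i(u)$ for some $i$. If also $\deg v\ge\deg u$, this holds at the first index where the two sequences differ.*

*Proof.* (1) We have $p_{i-1}(u)\le p_{i-1}(v)<p_i(v)<p_i(u)$ and $p_i(v)\equiv i\pmod 2$.

(2) If $\deg v<\deg u$, take $i=m$. Otherwise, suppose that $p_i(v)>p_i(u)$ at the first difference. Then $v\ge_{\rm lex}u\,z_m^{\deg v-\deg u}\in L$. Hence $v\in L$, a contradiction. ∎

**Proposition 2.** *Let $I=\bigcap_{v\in U}(x_{P(v)})$. Then $B=R/I$ is Cohen–Macaulay of dimension $s+1$, with $h$-vector $g$ and Betti numbers $b_{ij}$.*

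*Proof.* Set $x_q=0$ for $q>N$. To each monomial $u$ of $S$ attach the homogeneous polynomial
$$f_u=\prod_{i=1}^m\ \prod_{q\in G_i(u)}(z_i-x_q)\ \in R[z]=R[z_1,\dots,z_m].$$
It equals $u$ plus terms of lower degree in $z$, so the $f_u$ form an $R$-basis of $R[z]$. For $v\in U$, let $\varepsilon_v:R[z]\to R$ be the evaluation $z_i\mapsto x_{p_i(v)}$.

By Lemma 1(1), $\varepsilon_v(f_u)=0$ unless $p_i(u)\le p_i(v)$ for all $i$. Also $\varepsilon_v(f_v)\ne0$. So, in a suitable order, the matrix $(\varepsilon_v(f_u))_{u,v\in U}$ is triangular with nonzero diagonal. By Lemma 1(2), $\varepsilon_v(f_u)=0$ whenever $u\in L$.

It follows that the ideal $\mathfrak a=\bigcap_{v\in U}\ker\varepsilon_v$ is exactly the $R$-span of the $f_u$ with $u\in L$. Therefore $D=R[z]/\mathfrak a$ is a finite free $R$-module, and so is a Cohen–Macaulay ring of dimension $N$. We claim that
$$D/(x_1,\dots,x_N)D=S/L,\qquad D/(z_1,\dots,z_m)D=B.$$
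These rings have dimensions $0$ and $N-m=s+1$. So the proposition follows from the claim by applying (F1) twice.

The first equality is clear. The second says that $I$ equals
$$I_0=\Big(\prod_{q\in G(u)}x_q\ :\ u\in L\Big).$$
Lemma 1 gives $I_0\subset I$. Since $I_0$ is a squarefree monomial ideal, it remains to show that each prime $(x_Q)\supset I_0$ contains $I$.

Put $Q^+=Q\cup\{N+1,N+2,\dots\}$ and $p_0=0$. For $i=1,\dots,m$, let $p_i$ be the least element of $Q^+$ with $p_i>p_{i-1}$ and $p_i\equiv i\pmod2$. The corresponding monomial $u$ satisfies $P(u)\subset Q^+$ and $G(u)\cap Q^+=\emptyset$. Then $\prod_{q\in G(u)}x_q\notin(x_Q)$, so $u\in U$. Hence $P(u)\subset Q^+\cap[N]=Q$, and $I\subset(x_Q)$. ∎

## 3. One link

Let $I'=\bigcap_Q(x_Q)$, where $Q$ runs over the alternating $m$-subsets of $[N]$ other than the sets $P(v)$ with $v\in U$. Put
$$J=I+I',\qquad A=R/J.$$
Then $J$ is a squarefree monomial ideal.

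**Proposition 3.** *The ring $A$ is Gorenstein of codimension $c$, with $h$-vector $h$ and Betti numbers $\beta^{\max}_{ij}$. Moreover,*
$$J/I\ \text{ is generated in degrees}>s-t,\qquad J+(x_N)=I+(x_N).\tag{$*$}$$

*Proof.* By (F3), $C=R/(I\cap I')$ is the face ring of the cyclic polytope, so $\omega_C\cong C$. The ideals $I$ and $I'$ are radical, of pure codimension $m$, with no common minimal prime. Hence $(I\cap I'):I=I'$, and (F2) gives
$$J/I\cong I'/(I\cap I')\cong\operatorname{Hom}_C(B,C)\cong\omega_B.$$
So there is an exact sequence
$$0\to\omega_B\to B\to A\to0.$$

By (F2), $\beta_{ij}(\omega_B)=b_{m-i,N-j}$. This vanishes unless $j-i\ge s+1-t$, and the case $i=0$ is the first half of $(*)$. On the other hand, $\beta_{ij}(B)$ vanishes unless $j-i\le t$. Since $t<s+1-t$, all maps $\operatorname{Tor}_i^R(\omega_B,K)\to\operatorname{Tor}^R_i(B,K)$ are zero. Thus
$$\beta_{ij}(A)=\beta_{ij}(B)+\beta_{i-1,j}(\omega_B)=b_{ij}+b_{c-i,N-j}.$$

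Write $g(\lambda)=\sum g_i\lambda^i$ and $h(\lambda)=\sum h_i\lambda^i$. The symmetry of $h$ gives $(1-\lambda)h(\lambda)=g(\lambda)-\lambda^{s+1}g(1/\lambda)$. Therefore
$$H_A(\lambda)=\frac{g(\lambda)-\lambda^{s+1}g(1/\lambda)}{(1-\lambda)^{s+1}}=\frac{h(\lambda)}{(1-\lambda)^s}.$$
So $A$ has codimension $N-s=c$ and $h$-vector $h$. By the formula for $\beta_{ij}(A)$, its minimal resolution has length $c$ and ends in rank one. Hence $A$ is Gorenstein.

Finally, let $v\in U$. From $P(v)\cup\{N\}$ delete $p_m(v)$ if $N\equiv m\pmod 2$, and delete $p_1(v)$ otherwise. The result is an alternating $m$-set. It contains $N$, so it is one of the sets defining $I'$. Thus
$$I'\subset\bigcap_{v\in U}\big((x_{P(v)})+(x_N)\big)=I+(x_N),$$
which gives the second half of $(*)$. ∎

If $m=0$, then $h=(1,\dots,1)$. We take $I=0$ and $J=(x_1\cdots x_N)$, and the conclusions of Propositions 2 and 3 are immediate.

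**Example.** Let $h=(1,3,1)$ and $c=3$. Then $U=\{1,z_1,z_2\}$, and the sets $P(v)$ are $\{1,2\},\{3,4\},\{1,4\}$. We get $I=(x_1x_3,x_1x_4,x_2x_4)$ and $J=I+(x_2x_5,x_3x_5)$, the ideal of a pentagon.

## 4. Proof of (b)

Let $T=K[y_0,\dots,y_n]$. Choose distinct $\alpha_0,\dots,\alpha_N\in K$ and put
$$\ell_q=y_0+\alpha_qy_1+\dots+\alpha_q^{\,c}y_c .$$
Any $c+1$ of these forms are linearly independent. Let $\bar I,\bar J\subset T$ be the ideals generated by the images of $I,J$ under $x_q\mapsto\ell_q$. Put $X=\operatorname{Proj}T/\bar J$.

**Betti numbers.** The zero sets of $\bar I$ and $\bar J$ are the preimages of those of $I$ and $J$. So they are unions of linear spaces of codimension $m$ and $c$, respectively. Hence (F1) applies to $B\otimes_KT$ and $A\otimes_KT$ with the $N$ forms $x_q-\ell_q$.

It shows that $T/\bar I$ is Cohen–Macaulay, and that $T/\bar J$ is Gorenstein with $h$-vector $h$ and Betti numbers $\beta^{\max}_{ij}$. In particular, $\bar J$ is saturated. Also $\dim_K\bar J_1=c-h_1$, so $X$ is nondegenerate if $c=h_1$.

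**Reducedness.** Each minimal prime of $\bar J$ has the form $\mathfrak p=(\ell_q:q\in Q)$, where $(x_Q)$ is a minimal prime of $J$ and $|Q|=c$. The monomial $w=\prod_{q\in[N]\setminus Q}x_q$ lies in all the other minimal primes of $J$. Since $J$ is radical, $w\cdot(x_Q)\subset J$.

The image of $w$ is not in $\mathfrak p$, because any $c+1$ of the $\ell_q$ are independent. Thus $\bar JT_{\mathfrak p}=\mathfrak pT_{\mathfrak p}$. A Cohen–Macaulay ring has no embedded primes, so $\bar J$ is radical.

**The WLP.** Let $\Theta$ be any linear system of parameters of $T/\bar J$. One such system is $\ell_0,y_{c+1},\dots,y_n$. Put $E=T/(\bar J,\Theta)$ and $\ell=\ell_N$. By $(*)$,
$$\bar I_j=\bar J_j\ \text{ for }j\le s-t,\qquad \bar I+(\ell)=\bar J+(\ell).$$

The second equality shows that $\Theta,\ell$ is a system of parameters of $T/\bar I$, hence a regular sequence on it. The first then shows that $\ell:E_j\to E_{j+1}$ is injective for $j<s-t$. Gorenstein duality identifies the transpose of this map with $\ell:E_{s-j-1}\to E_{s-j}$. So $\ell:E_j\to E_{j+1}$ is surjective for $j\ge t$. Since $t\le s-t$, every $j$ is covered.

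**The subspace property.** We have just seen that $\ell$ is a nonzerodivisor on $T/\bar I$. Hence $\bar J+(\ell)=\bar I+(\ell)$ is Cohen–Macaulay of codimension $c$. If $f$ is a form with $\deg f<s-t$ and $\ell f\in\bar J$, then $\ell f\in\bar I$, so $f\in\bar I\subset\bar J$. Since $s-t\ge s/2$, this completes the proof. ∎

## 5. Proof of (a)

As in [MN], we use the theorem of Bigatti, Hulett and Pardue [Bi, Hu, Pa]: *among the quotients of $S$ with a given Hilbert function, the quotient by the lex-segment ideal has the largest graded Betti numbers.*

By (F1), it suffices to treat an Artinian Gorenstein quotient $E$ of a polynomial ring in $c$ variables, with Hilbert function $h$ and a weak Lefschetz element $\ell$. Choose coordinates so that this polynomial ring is $S[\ell]$.

The quotient $M=E/\ell E$ of $S$ has Hilbert function $\max(h_i-h_{i-1},0)=g_i$. Hence $\beta^S_{ij}(M)\le b_{ij}$. Since $\omega_E\cong E(s)$, (F2) gives
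$$0:_E\ell\cong\operatorname{Hom}_E(M,E)\cong\omega_M(-s).$$

So the two-term complex $E(-1)\xrightarrow{\ \ell\ }E$ has the subcomplex $\omega_M(-s-1)$ in homological degree $1$, and the quotient complex is quasi-isomorphic to $M$. Tensoring the two-term complex over $S$ with the Koszul complex on $z_1,\dots,z_m$ gives the Koszul complex of $E$ on $z_1,\dots,z_m,\ell$. We obtain exact sequences
$$\operatorname{Tor}^S_{i-1}(\omega_M,K)_{j-s-1}\to\operatorname{Tor}_i^{S[\ell]}(E,K)_j\to\operatorname{Tor}^S_i(M,K)_j.$$
By (F2), the left term has dimension $\beta^S_{c-i,N-j}(M)$. Therefore $\beta_{ij}(E)\le b_{c-i,N-j}+b_{ij}$. ∎

## 6. Proof of (c)

Stanley [St] showed that in characteristic zero the face ring of a simplicial polytope has an Artinian reduction with the WLP. So the upper bound follows from (a), as in [MN].

It remains to show that $A$ is the face ring of a simplicial $s$-polytope. For $m=0$ it is the face ring of a simplex, so let $m\ge1$.

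Take real numbers $\tau_1>\dots>\tau_N$, to be chosen below. Real polynomials $F(\tau)$ of degree at most $s+1$ correspond to affine functions of the point $(\tau,\dots,\tau^{s+1})$. Hence
$$\Pi=\Big\{F:\ \deg F\le s+1,\quad F(\tau_q)\ge0\text{ for all }q,\quad \sum_qF(\tau_q)=1\Big\}$$
is a simple $(s+1)$-polytope, dual to the cyclic polytope. Its vertices are positive multiples of the polynomials
$$F_Q(\tau)=(-1)^{q_1-1}\prod_{q\in[N]\setminus Q}(\tau-\tau_q),\qquad Q=\{q_1<\dots<q_m\}\text{ alternating}.$$
The sign is correct because at $\tau_{q_i}$ the product has $q_i-i$ negative factors, and $q_i-i\equiv q_1-1\pmod2$. Write $F_u=F_{P(u)}$.

**Lemma 4.** *For suitable $\tau_q$ there is a linear functional $\varphi$ that is negative on the $F_v$ with $v\in U$ and positive on all the other $F_Q$.*

*Proof.* Let $\Lambda$ be the finite set of monomials $u\in L$ with $p_m(u)\le N$. Let $\kappa(F)$ be the coefficient of $\tau^{s+1}$ in $F$. Define
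$$\varphi(F)=-\kappa(F)+2\sum_{u\in\Lambda}\frac{F(\tau_{p_m(u)})}{F_u(\tau_{p_m(u)})}.$$
The denominators are positive, so each fraction is nonnegative on every $F_Q$.

If $q_1$ is even, then $\kappa(F_Q)=-1$, so $\varphi(F_Q)\ge1$. If $q_1$ is odd, then $\kappa(F_Q)=1$ and $Q=P(v)$ for some $v\in\Lambda\cup U$. For $v\in\Lambda$, the term $u=v$ gives $\varphi(F_v)\ge1$.

It therefore suffices to make the finitely many ratios
$$\rho=\frac{F_v(\tau_r)}{F_u(\tau_r)}\qquad(v\in U,\ u\in\Lambda,\ r=p_m(u))$$
smaller than $\delta=1/(2|\Lambda|+1)$. If $r\notin P(v)$, then $\rho=0$. Otherwise $\deg v\ge\deg u$, and cancelling common factors gives
$$\rho=\frac{\prod_{p\in P(u)\setminus P(v)}|\tau_r-\tau_p|}{\prod_{p\in P(v)\setminus P(u)}|\tau_r-\tau_p|}.$$

By Lemma 1(2), the least element $q$ of the symmetric difference of $P(u)$ and $P(v)$ lies in $P(v)$, and $q<r$. So $\rho$ depends only on $\tau_q,\dots,\tau_N$, and $\tau_q$ occurs exactly once, in the denominator.

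Choose $\tau_N,\tau_{N-1},\dots,\tau_1$ in this order. Take each $\tau_q$ larger than those already chosen, and so large that every ratio whose least index is $q$ is below $\delta$. ∎

The hyperplane $\varphi=0$ contains no vertex of $\Pi$ and has vertices on both sides. Hence $\Pi\cap\{\varphi=0\}$ is a simple $s$-polytope. Its nonempty faces are the sections of those faces of $\Pi$ that have vertices on both sides.

For $W\subset[N]$, put $x^W=\prod_{q\in W}x_q$, and consider the face of $\Pi$ on which $F(\tau_q)=0$ for all $q\in W$. Its vertices correspond to the alternating sets disjoint from $W$. So it has a vertex with $\varphi<0$ exactly when $x^W\notin I$, and a vertex with $\varphi>0$ exactly when $x^W\notin I'$.

Thus this face meets the hyperplane exactly when $x^W\notin I+I'=J$. Also, $J$ contains no variable, since $c=h_1$. Therefore the simplicial polytope dual to $\Pi\cap\{\varphi=0\}$ has vertex set $[N]$ and face ring $A$. Proposition 3 completes the proof. ∎
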